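\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts,mathptmx,cite,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\newcommand{\con}{\mathsf{con}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Eq}{\mathfrak{Eq}}

\begin{document}

\title[Finite universality of the Brandt monoid]{A short proof that the Brandt monoid generates a finitely universal variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A variety is \textit{finitely universal} if every finite lattice embeds in its lattice of subvarieties.
Gusev proved that this property is shared by the monoid variety generated by the 6-element Brandt monoid and by the join of two Cross varieties of monoids.
We give a short proof of a stronger statement: the factor monoid of the single word $xytzsxzy$ generates a finitely universal variety, and the dual of every finite partition lattice is an interval in its subvariety lattice.
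This monoid belongs to each of Gusev's varieties.
\end{abstract}

\maketitle

\section{Introduction}

A variety $\mathbb V$ of algebras is \textit{finitely universal} if every finite lattice embeds in the lattice $\mathfrak L(\mathbb V)$ of its subvarieties.
At the opposite extreme lie the \textit{Cross varieties}, which are generated by a finite algebra, are defined by finitely many identities, and have finitely many subvarieties.

Finitely universal varieties of semigroups go back to Burris and Nelson~\cite{Burris-Nelson-71}.
Jackson and Lee~\cite[Question~6.3]{Jackson-Lee-18} asked for such a variety of monoids, and Gusev and Lee~\cite{Gusev-Lee-20} supplied one; the survey~\cite[Section~4]{Gusev-Lee-Vernikov-22} gives the background.
No monoid with fewer than six elements generates a finitely universal variety~\cite[Proposition~6.9]{Gusev-Li-Zhang}.
Two natural candidates of order six are the Brandt monoid $B_2^1$ and its companion $A_2^1$:
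\begin{align*}
B_2^1&:=\langle a,b\mid aba=a,\ bab=b,\ a^2=b^2=0\rangle\cup\{1\},\\
A_2^1&:=\langle a,b\mid aba=a,\ bab=b,\ a^2=0,\ b^2=b\rangle\cup\{1\}.
\end{align*}
Gusev and Lee raised the following problems.

\begin{problem}[{see \cite[Question~6.2]{Gusev-Lee-20}}]
Does $B_2^1$ or $A_2^1$ generate a finitely universal variety?
\end{problem}

\begin{problem}[{see \cite[Question~6.4]{Gusev-Lee-20}}]
Can two monoid varieties with finite subvariety lattices have a finitely universal join?
\end{problem}

Gusev~\cite{Gusev-22} answered both in the affirmative.
He defined a variety $\mathbb C$ by means of an infinite family of words, proved it finitely universal, and located it inside the other varieties.
The proof for $\mathbb C$, the only one we know of, uses twelve lemmas and a long concluding case analysis.
Most of that work controls the variables that a substitution erases, by examining each position in which one or two of them may stand.

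Here we reprove these results with different words and a much shorter argument.
We show that the subvariety $\mathbb D$ of $\mathbb C$ generated by the factor monoid of $xytzsxzy$ is already finitely universal; it was known that $\mathfrak L(\mathbb D)$ satisfies neither chain condition~\cite{Gusev-25}.
The saving has three sources.
\begin{itemize}
\item Our words encode permutations that carry no proper interval of size at least two onto an interval.
For this reason their instances overlap only in trivial ways (Lemma~\ref{lem:overlap}).
\item That lemma shows that being an instance of one of our words, modulo $\mathbb D$, is preserved along a deduction.
The positions of erased variables therefore need no separate study.
\item An arbitrary identity is handled by choosing both of its sides of least weight.
\end{itemize}

Several ingredients are borrowed.
The plan of realizing equivalence relations on a set of words as an interval of varieties is that of~\cite{Gusev-Lee-20,Gusev-22}.
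From~\cite{Gusev-22} we also take the word $xytzsxzy$, which is an auxiliary isoterm there, the use of separating variables $y_i$, and islands of second occurrences; reductions like Lemma~\ref{lem:wild} and the moves (a) and (b) of Lemma~\ref{lem:D} are used there too.
Permutations with the above property are known as \textit{simple}, and Lemma~\ref{lem:overlap} is modelled on the uniqueness of the substitution decomposition of a permutation~\cite{Albert-Atkinson-05}.

Section~\ref{sec:prelim} collects notation and standard facts.
Section~\ref{sec:main} states the theorem on $\mathbb D$ (Theorem~\ref{thm:D}) and derives Gusev's theorems from it.
Theorem~\ref{thm:D} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:problems} records two questions.

\section{Preliminaries}
\label{sec:prelim}

All varieties below are varieties of monoids.
The only outside results used in the proof of Theorem~\ref{thm:D} are Propositions~\ref{prop:PT} and~\ref{prop:deduction} and Lemma~\ref{lem:M(W)}.
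We write $\Eq(A)$ for the lattice of equivalence relations on a set $A$.

\begin{proposition}[Pudl\'ak and T\r{u}ma~\cite{Pudlak-Tuma-80}]
\label{prop:PT}
Every finite lattice embeds in $\Eq(A)$ for some finite set $A$.\qed
\end{proposition}

\subsection{Words, identities, and deduction}

\textit{Words} are elements of the free monoid $\mathscr X^\ast$ over a countably infinite set $\mathscr X$ of \textit{variables}, and \textit{substitutions} are endomorphisms of $\mathscr X^\ast$.
A substitution \textit{erases} a variable if it sends it to the empty word~$1$.
The set of variables of a word $\mathbf u$ is its \textit{content} $\con(\mathbf u)$.
A variable of $\mathbf u$ is \textit{simple} if it occurs once and \textit{multiple} otherwise; $\mathbf u$ is \textit{linear} if it has no multiple variables.
The simple variables cut $\mathbf u$ into \textit{blocks}, possibly empty, which we number $0,1,2,\dots$ from the left.
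Deleting from $\mathbf u$ the variables of a set $\mathscr B$ gives the word $\mathbf u_{\mathscr B}$, and deleting all variables but $x$ and $t$ gives $\mathbf u(x,t)$.

A multiple variable $x$ of $\mathbf u$ is \textit{tame} if $\mathbf u(x,t)=xtx$ for some variable $t$, and \textit{wild} otherwise.
For a tame variable $x$, let $f(x)$ and $g(x)$ be the numbers of the blocks containing its first and second occurrences; thus $f(x)<g(x)$.
If $f$ is constant on a non-empty set $A$, then $f(A)$ denotes its value there.
A word without wild variables is called \textit{tame}.

For words $\mathbf a,\mathbf b$ and a substitution $\chi$, the identity $\mathbf a\chi(\mathbf w)\mathbf b\approx\mathbf a\chi(\mathbf w')\mathbf b$, read in either direction, is \textit{directly deducible} from $\mathbf w\approx\mathbf w'$.
We write $\mathbb K\{\Sigma\}$ for the subvariety of $\mathbb K$ given by a set $\Sigma$ of identities.
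Birkhoff's completeness theorem is used in the following form.

\begin{proposition}[{see \cite[Theorem~II.14.19]{Burris-Sankappanavar-81}}]
\label{prop:deduction}
An identity $\mathbf u\approx\mathbf v$ holds in $\mathbb K\{\Sigma\}$ if and only if there are words $\mathbf u=\mathbf u_0,\mathbf u_1,\dots,\mathbf u_m=\mathbf v$ such that each step $\mathbf u_\ell\approx\mathbf u_{\ell+1}$ holds in $\mathbb K$ or is directly deducible from an identity in $\Sigma$.\qed
\end{proposition}

\subsection{Factor monoids}

The \textit{factor monoid} $M(\mathscr W)$ of a set $\mathscr W$ of words is the Rees quotient of $\mathscr X^\ast$ by the ideal of all words that are not factors of words in $\mathscr W$.
It generates the variety $\mathbb M(\mathscr W)$.
Directly from the definition, an identity $\mathbf u\approx\mathbf v$ with $\con(\mathbf u)=\con(\mathbf v)$ fails in $M(\mathscr W)$ exactly when, for some substitution $\psi$, the words $\psi(\mathbf u)$ and $\psi(\mathbf v)$ differ and one of them is a factor of a word in $\mathscr W$.

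A word $\mathbf w$ is an \textit{isoterm} for a variety $\mathbb K$ if $\mathbb K$ satisfies $\mathbf w\approx\mathbf w'$ only for $\mathbf w'=\mathbf w$.

\begin{lemma}[{Jackson~\cite[Lemma~3.3]{Jackson-05}}]
\label{lem:M(W)}
A variety contains $M(\mathscr W)$ if and only if all words in $\mathscr W$ are isoterms for it.\qed
\end{lemma}

New isoterms are obtained as follows.
\begin{itemize}
\item[($\ast$)] If $\varphi(\mathbf u)$ is a factor of an isoterm for $\mathbb K$, and $\varphi$ sends the variables of $\mathbf u$ to non-empty words with distinct first letters, then $\mathbf u$ is an isoterm for $\mathbb K$.
\end{itemize}
Indeed, $\varphi$ becomes injective if the remaining variables are sent to distinct new variables.

\begin{lemma}
\label{lem:xtx}
Let $\mathbf u\approx\mathbf v$ hold in a variety for which $xtx$ is an isoterm.
Then $\mathbf u$ and $\mathbf v$ have the same simple variables in the same order, the same tame variables, the same wild variables, and the same functions $f$ and $g$.
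\end{lemma}

\begin{proof}
The factors $1$, $x$ and $xt$ of $xtx$ are isoterms, so the two words have the same content and the same sequence of simple variables.
For a multiple variable $x$, we have $\mathbf u(x,t)=xtx$ if and only if $\mathbf v(x,t)=xtx$.
The set of such $t$ is non-empty exactly when $x$ is tame, and then it determines $f(x)$ and $g(x)$.
\end{proof}

\section{Main results}
\label{sec:main}

\subsection{The variety $\mathbb D$}

Put $\mathbf d:=xytzsxzy$ and $\mathbb D:=\mathbb M(\mathbf d)$.

\begin{theorem}
\label{thm:D}
For every $k\ge1$, some interval of $\mathfrak L(\mathbb D)$ is anti-isomorphic to $\Eq(\{1,\dots,k\})$.
In particular, $\mathbb D$ is finitely universal.
\end{theorem}

We postpone the proof to Section~\ref{sec:proof}.
Both conclusions pass to every variety containing $\mathbb D$, and such varieties are easy to recognize.

\begin{lemma}
\label{lem:test}
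A variety $\mathbb K$ contains $\mathbb D$ if and only if $xtx$ is an isoterm for $\mathbb K$ and $\mathbb K$ satisfies neither of the identities
\begin{align}
xsytxy&\approx xsytyx,\label{eq:second}\\
xytzsxzy&\approx yxtzsxzy.\label{eq:first}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:M(W)}, the inclusion $\mathbb D\subseteq\mathbb K$ means that $\mathbf d$ is an isoterm for $\mathbb K$.
If it is, then \eqref{eq:first} fails, and ($\ast$) applied to the factors $x\cdot ytzs\cdot x$ and $x\cdot yt\cdot z\cdot s\cdot x\cdot z$ of $\mathbf d$ shows that $xtx$ and $xsytxy$ are isoterms.

Conversely, assume the stated conditions and let $\mathbb K$ satisfy $\mathbf d\approx\mathbf v$.
By Lemma~\ref{lem:xtx}, $\mathbf v=\mathbf a\,tzs\,\mathbf b$, where $\mathbf a$ and $\mathbf b$ are rearrangements of $xy$ and $xzy$.
If $\mathbf b\ne xzy$, then deleting $x$ or $y$ yields \eqref{eq:second}, up to the names of the variables.
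So $\mathbf b=xzy$, and $\mathbf a=xy$ because \eqref{eq:first} fails.
\end{proof}

Theorems~\ref{thm:C}--\ref{thm:FB} below are the four theorems of~\cite{Gusev-22}.
The variety $\mathbb C$ of that paper is generated by the factor monoid of the set of all words
\begin{multline*}
\Bigl(\prod_{i=1}^n z_it_i\Bigr)\Bigl(\prod_{i=1}^n z_i't_i'\Bigr)\Bigl(\prod_{i=1}^n z_i''t_i''\Bigr)
\Bigl(\prod_{i=1}^n a_i\Bigr)a\Bigl(\prod_{i=1}^n x^{(i)}_{1\xi_i}x^{(i)}_{2\xi_i}\Bigr)b\Bigl(\prod_{i=1}^n b_i\Bigr)\\
\cdot\Bigl(\prod_{i=0}^n s_iy_i\Bigr)t\,by_0\Bigl(\prod_{i=1}^n x_1^{(i)}z_ia_iz_i'b_iz_i''x_2^{(i)}y_i\Bigr)a,
\end{multline*}
where $n\ge2$ and $\xi_1,\dots,\xi_n$ are permutations of $\{1,2\}$.

\begin{theorem}
\label{thm:C}
The variety $\mathbb C$ contains $\mathbb D$ and is therefore finitely universal.
\end{theorem}

\begin{proof}
When all $\xi_i$ are trivial, the displayed word has a factor
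$x_2^{(1)}x_1^{(2)}\,\mathbf t\,y_1\,\mathbf s\,x_2^{(1)}y_1x_1^{(2)}$
in which $\mathbf t$ begins with $x_2^{(2)}$ and $\mathbf s$ begins with $s_2$.
By ($\ast$), $\mathbf d$ is an isoterm for $\mathbb C$.
Apply Lemma~\ref{lem:M(W)} and Theorem~\ref{thm:D}.
\end{proof}

\subsection{The join of two Cross varieties}

Let $\mathbb N$ be the variety with the identity basis
\[
x^2\approx x^3,\quad x^2y\approx yx^2,\quad xyxzx\approx x^2yz,\quad xzxyty\approx xzyxty,\quad xzytxy\approx xzytyx.
\]
The lattices $\mathfrak L(\mathbb M(xzytxy))$ and $\mathfrak L(\mathbb N)$ are chains with six and seven elements, while $\mathfrak L(\mathbb M(xzytxy)\vee\mathbb N)$ is uncountable~\cite[Theorem~1.1]{Gusev-19}.
By the erratum to~\cite{Jackson-05}, $\mathbb M(xzytxy)$ is finitely based and $\mathbb N$ is finitely generated.
As in~\cite{Gusev-22}, these earlier results account for everything in the next theorem except finite universality.

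\begin{theorem}
\label{thm:join}
The join of the Cross varieties $\mathbb M(xzytxy)$ and $\mathbb N$ is finitely universal and has uncountably many subvarieties.
\end{theorem}

\begin{proof}
The variety $\mathbb M(xzytxy)$ violates \eqref{eq:second}, and $xtx$ is an isoterm for it by ($\ast$).
In view of Lemma~\ref{lem:test} and Theorem~\ref{thm:D}, it suffices to show that $\mathbb N$ violates the consequence $xytxy\approx yxtxy$ of \eqref{eq:first}.
Consider the words $xytxy$ and $xytyx$.
The first three basis identities cannot change them, since these words are square-free and contain no variable three times.
Nor can the fourth, which needs a first occurrence of a multiple variable next to a second occurrence.
The fifth moves only second occurrences.
Hence no deduction leads out of the set $\{xytxy,xytyx\}$.
\end{proof}

\begin{corollary}
For every non-abelian group $G$, the monoids $M(xtx)$ and $G$ together generate a finitely universal variety.
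\end{corollary}

\begin{proof}
In a group, each of \eqref{eq:second} and \eqref{eq:first} cancels to $xy\approx yx$.
So Lemma~\ref{lem:test} applies.
\end{proof}

In~\cite{Gusev-22} this conclusion is reached under further assumptions on $G$, which exclude the quaternion group, for example.

\subsection{Minimal monoids generating finitely universal varieties}

\begin{theorem}
\label{thm:Brandt}
Each of the monoids $B_2^1$ and $A_2^1$ generates a finitely universal variety.
\end{theorem}

\begin{proof}
Either monoid consists of the six elements $0,1,a,b,ab,ba$.
Suppose it satisfies $xtx\approx\mathbf v$.
Putting $x=a$, $t=b$ and all other variables equal to $0$ shows that $\con(\mathbf v)\subseteq\{x,t\}$.
Putting $x=1$, $t=a$ shows that $\mathbf v=x^itx^j$.
Now $a^iba^j=aba=a$ forces $i=j=1$, so $xtx$ is an isoterm.
For $x=a$, $y=b$ and $z=s=t=1$, the left sides of \eqref{eq:second} and \eqref{eq:first} equal $ab$, whereas the right sides equal $ab^2a\in\{0,a\}$ and $ba^2b=0$.
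Apply Lemma~\ref{lem:test} and Theorem~\ref{thm:D}.
\end{proof}

By the result of~\cite{Gusev-Li-Zhang} quoted in the introduction, the order six is the least possible.

\subsection{Finitely generated finitely based varieties}

The monoid $M(xytxy,xytyx)$ is finitely based~\cite[Theorem~3.2]{Jackson-Sapir-00}.
The word $xytxy$ is an isoterm for it.
Hence so is $xtx$, and both \eqref{eq:second} and \eqref{eq:first} fail, as one sees by deleting $s$ and $z$.
Lemma~\ref{lem:test} and Theorem~\ref{thm:D} give the following.

\begin{theorem}
\label{thm:FB}
The finitely generated and finitely based variety $\mathbb M(xytxy,xytyx)$ is finitely universal.\qed
\end{theorem}

\section{Proof of Theorem~\ref{thm:D}}
\label{sec:proof}

Fix an even number $n\ge6$.
Call a permutation $\sigma$ of $\{1,\dots,n\}$ \textit{admissible} if the sequence $1\sigma,\dots,n\sigma$ has the form
\[
\underbrace{4,\ \dots,\ n}_{\text{the even numbers}},\ \ \underbrace{1,\ \dots,\ 3}_{\text{the odd numbers}},
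\]
the undisplayed terms of each half being in any order.
There are $\bigl((n/2-2)!\bigr)^2$ admissible permutations, and the letters $\alpha,\beta,\rho,\sigma,\tau$ always denote such permutations.
Put
\begin{gather*}
\mathbf h_\sigma:=x_{1\sigma}x_{2\sigma}\cdots x_{n\sigma},\qquad
\mathbf r:=x_1y_1x_2y_2\cdots x_{n-1}y_{n-1}x_n,\\
\mathbf w_\sigma:=\mathbf h_\sigma\cdot t_1y_1t_2y_2\cdots t_{n-1}y_{n-1}t_n\cdot\mathbf r.
\end{gather*}
Let $\mathscr W$ be any non-empty set of words $\mathbf w_\sigma$.
For $\pi\in\Eq(\mathscr W)$, let $\Id(\pi)$ consist of the identities $\mathbf w\approx\mathbf w'$ with $(\mathbf w,\mathbf w')\in\pi$.
Define
\[
\mathbb U:=\mathbb D\{\Id(\mathscr W\times\mathscr W)\},\qquad
\mathbb V:=\mathbb U\vee\mathbb M(\mathscr W),\qquad
\Phi(\pi):=\mathbb V\{\Id(\pi)\}.
\]

\begin{proposition}
\label{prop:interval}
We have $\mathbb V\subseteq\mathbb D$, and $\Phi$ is an anti-isomorphism of $\Eq(\mathscr W)$ onto the interval $[\mathbb U,\mathbb V]$.
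\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
For large $n$ we can choose $\mathscr W$ with exactly $k$ elements, so the first claim follows from Proposition~\ref{prop:interval}.
For the second, apply Proposition~\ref{prop:PT} to the dual of a given finite lattice.
\end{proof}

It remains to prove Proposition~\ref{prop:interval}.

\subsection*{Identities of $\mathbb D$}

No factor of length two occurs twice in $\mathbf d$.
This has the following consequence.
\begin{itemize}
\item[($\ast\ast$)] Let $\psi(\mathbf u)$ be a factor of $\mathbf d$.
Then each multiple variable of $\mathbf u$ that is not erased occurs exactly twice, and its occurrences go to the two occurrences of one of $x,y,z$.
In particular, $s$ and $t$ can come only from simple variables of $\mathbf u$.
\end{itemize}

\begin{lemma}
\label{lem:wild}
If $\mathscr B=\{c_1,\dots,c_m\}$ is the set of wild variables of a word $\mathbf u$, then $\mathbb D$ satisfies $\mathbf u\approx\mathbf u_{\mathscr B}\,c_1^2\cdots c_m^2$.
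\end{lemma}

\begin{proof}
A substitution $\psi$ that erases all of $\mathscr B$ makes the two sides equal.
Suppose $\psi(c_i)\ne1$.
The image of the right side contains a square, so it is not a factor of $\mathbf d$.
Neither is $\psi(\mathbf u)$: since $s$ separates the two occurrences of each of $x,y,z$ in $\mathbf d$, ($\ast\ast$) would make $c_i$ tame.
\end{proof}

Let $\mathbf u$ be tame.
We write $\mathbf u^{(1)}$ and $\mathbf u^{(2)}$ for the linear words formed by the first and by the second occurrences of its multiple variables.
Define two equivalence relations on these variables:
\begin{itemize}
\item $p\sim_2q$ if $f(p)=f(q)$ and $g(p)=g(q)$;
\item $p\sim_1q$ if $p\sim_2q$ and no variable $c$ with $f(c)>f(p)$ lies between $p$ and $q$ in $\mathbf u^{(2)}$.
\end{itemize}
For $i=1,2$, cut $\mathbf u^{(i)}$ into maximal factors of $\sim_i$-equivalent variables.
The contents of these factors are the $i$-\textit{islands} of $\mathbf u$.
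The \textit{skeleton} of $\mathbf u$ consists of the sequence of simple variables, the functions $f$ and $g$, and the sequence of 2-islands.
Note that the skeleton determines $\sim_1$, and that each 2-island lies in one $\sim_1$-class.

\begin{lemma}
\label{lem:D}
Let $\mathbf u$ be a tame word.
\begin{itemize}
\item[\textup{(i)}] If $\mathbb D$ satisfies $\mathbf u\approx\mathbf v$, then $\mathbf v$ is tame and has the same skeleton and the same sequence of $1$-islands as $\mathbf u$.
\item[\textup{(ii)}] Let $\mathbf v$ arise from $\mathbf u$ by interchanging adjacent occurrences of multiple variables $p$ and $q$.
Then $\mathbb D$ satisfies $\mathbf u\approx\mathbf v$ in each of the following cases:
\begin{itemize}
\item[\textup{(a)}] one is a first occurrence and the other is a second occurrence;
\item[\textup{(b)}] both are second occurrences and $p\sim_2q$;
\item[\textup{(c)}] both are first occurrences and $p\sim_1q$.
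\end{itemize}
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemmas~\ref{lem:xtx} and~\ref{lem:test}, $\mathbf v$ is tame and has the same sequence of simple variables and the same $f$ and $g$.
It suffices to show, first for $i=2$ and then for $i=1$, that any $p\not\sim_iq$ stand in the same order in $\mathbf u^{(i)}$ and $\mathbf v^{(i)}$.
Indeed, $\mathbf v^{(i)}$ then arises from $\mathbf u^{(i)}$ by transpositions of adjacent equivalent variables, and these preserve the sequence of $i$-islands.

Suppose that $p\not\sim_2q$ stand in different orders in $\mathbf u^{(2)}$ and $\mathbf v^{(2)}$.
Then $g(p)=g(q)$, and so, say, $f(p)<f(q)$.
Retaining only $p$, $q$ and two suitable simple variables, we obtain $psqtpq\approx psqtqp$.
This is \eqref{eq:second}, which fails in $\mathbb D$.
Thus the skeletons agree, and hence so do the relations $\sim_1$.

Suppose that $p\not\sim_1q$ stand in different orders in $\mathbf u^{(1)}$ and $\mathbf v^{(1)}$, so that $f(p)=f(q)$.
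Let $p$ precede $q$ in $\mathbf u^{(2)}$.
If $g(p)=g(q)$, then some $c$ with $f(c)>f(p)$ follows $p$ and precedes $q$ in both $\mathbf u^{(2)}$ and $\mathbf v^{(2)}$.
Deleting variables gives $pqtcspcq\approx qptcspcq$, which is \eqref{eq:first}.
If $g(p)<g(q)$, then deleting variables gives $pqtpsq\approx qptpsq$, and the substitution $t\mapsto tcs$, $s\mapsto c$ yields \eqref{eq:first} again.
But \eqref{eq:first} fails in $\mathbb D$.

(ii) The word $\mathbf v$ is tame and has the same skeleton, so the hypothesis is symmetric in $\mathbf u$ and $\mathbf v$.
If the identity fails, we may therefore assume that $\psi(\mathbf u)$ is a factor of $\mathbf d$ for some $\psi$ that erases neither $p$ nor $q$.
By ($\ast\ast$), the two adjacent occurrences go to one of the factors $xy$, $xz$, $zy$ of $\mathbf d$.

If they go to $xz$ or $zy$, then both are second occurrences, and the letter $t$ of $\mathbf d$ shows that $f(p)\ne f(q)$.
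If they go to $xy$, then both are first occurrences, and the second $z$ of $\mathbf d$ comes from a variable $c$ standing between the second occurrences of $p$ and $q$.
When $c$ is simple, $g(p)\ne g(q)$.
When $c$ is multiple, this is its second occurrence, and the letter $t$ shows that $f(c)>f(p)$.
So none of (a), (b), (c) holds.
\end{proof}

All islands of $\mathbf w_\sigma$ are singletons, and none of its blocks contains both first and second occurrences.
Lemma~\ref{lem:D}(i) and Lemma~\ref{lem:M(W)} thus give the first claim of Proposition~\ref{prop:interval}.

\begin{corollary}
\label{cor:isoterm}
Each $\mathbf w_\sigma$ is an isoterm for $\mathbb D$. Hence $\mathbb V\subseteq\mathbb D$.\qed
\end{corollary}

\subsection*{Frames}

Suppose that a tame word has the form $\mathbf u=\mathbf a\chi(\mathbf w_\alpha)\mathbf b$.
No variable occurs in $\mathbf u$ more than twice, so the words $\chi(x_i)$ and $\chi(y_i)$ are linear and have pairwise disjoint contents.
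Moreover, $\chi(\mathbf h_\alpha)$ consists of first occurrences and $\chi(\mathbf r)$ of second occurrences, so these words are factors of $\mathbf u^{(1)}$ and $\mathbf u^{(2)}$, respectively.
From the shape of $\mathbf w_\alpha$ we read off the following.
\begin{itemize}
\item[($\dagger$)] The function $g$ is constant on $\chi(\mathbf r)$.
The function $f$ is constant on $\chi(\mathbf h_\alpha)$ and on each $\chi(y_i)$, and it does not decrease along $\chi(\mathbf h_\alpha y_1\cdots y_{n-1})$.
In particular, no word $\chi(x_i)$ or $\chi(y_i)$ meets two different 2-islands.
\end{itemize}

The next notion records what remains visible of such an instance modulo $\mathbb D$.
Let $X_1,Y_1,X_2,\dots,Y_{n-1},X_n$ be non-empty sets of multiple variables of a tame word $\mathbf u$, and put $X:=X_1\cup\dots\cup X_n$.
This sequence is a \textit{frame} of $\mathbf u$ if the following hold.
\begin{itemize}
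\item[(F1)] Its terms lie, in this order, in $2n-1$ consecutive 2-islands, and each term other than $X_1$ and $X_n$ is a whole 2-island.
The function $g$ is constant on the union of all terms, $f$ is constant on $X$, and $f(X)<f(Y_1)<\dots<f(Y_{n-1})$.
\item[(F2)] For some admissible $\rho$, the word $\mathbf u^{(1)}$ has a factor $\mathbf x:=\mathbf x_{1\rho}\cdots\mathbf x_{n\rho}$ with $\con(\mathbf x_i)=X_i$ for all $i$.
\item[(F3)] Each $Y_i$ lies in a single 1-island.
\end{itemize}

\begin{lemma}
\label{lem:frame}
Let $\mathbf u$ be a tame word.
\begin{itemize}
\item[\textup{(i)}] Let $\mathbf u=\mathbf a\chi(\mathbf w_\alpha)\mathbf b$, where $\chi$ erases no $x_i$ or $y_i$, and each $\chi(t_i)$ contains a simple variable of $\mathbf u$.
Then the contents of $\chi(x_1),\chi(y_1),\dots,\chi(x_n)$ form a frame of $\mathbf u$.
\item[\textup{(ii)}] If $X_1,Y_1,\dots,X_n$ is a frame of $\mathbf u$, then $\mathbb D$ satisfies an identity $\mathbf u\approx\mathbf a\varphi(\mathbf w_\rho)\mathbf b$ in which each $\varphi(x_i)$ is a linear word with content $X_i$.
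\end{itemize}
\end{lemma}

\begin{proof}
(i) The simple variables in the words $\chi(t_i)$ give the inequalities in (F1).
So $f$ changes at each boundary between the factors $\chi(x_1),\chi(y_1),\dots,\chi(x_n)$ of $\chi(\mathbf r)$, and (F1) follows from ($\dagger$).
The factor $\chi(\mathbf h_\alpha)$ gives (F2).
Finally, $\chi(y_i)$ is a factor of $\mathbf u^{(1)}$ whose variables lie in one 2-island, and hence in one $\sim_1$-class.
This gives (F3).

(ii) We use the moves of Lemma~\ref{lem:D}(ii).
By (a), place the first occurrences in every block before the second ones.
Each island now occupies a factor of the word, and (b) and (c) let us rearrange that factor at will.
Using (F3), gather the first occurrences of the variables of each $Y_i$ into a factor $\mathbf y_i$.
By (F1), this takes place in distinct blocks and does not affect $\mathbf x$.
Then rearrange the 2-islands in (F1) to form the factor $\mathbf x_1\mathbf y_1\mathbf x_2\cdots\mathbf y_{n-1}\mathbf x_n$.
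The resulting word contains
\[
\mathbf x_{1\rho}\cdots\mathbf x_{n\rho},\quad\mathbf y_1,\quad\dots,\quad\mathbf y_{n-1},\quad\mathbf x_1\mathbf y_1\mathbf x_2\cdots\mathbf y_{n-1}\mathbf x_n
\]
in distinct blocks and in this order, so it has the required form.
\end{proof}

The next lemma is the heart of the proof: an instance of $\mathbf w_\alpha$, however many variables it erases, cannot cut across a frame.

\begin{lemma}
\label{lem:overlap}
Let $X_1,Y_1,\dots,X_n$ be any frame of a tame word $\mathbf u=\mathbf a\chi(\mathbf w_\alpha)\mathbf b$, and put $Z:=\con(\chi(\mathbf h_\alpha))$.
\begin{itemize}
\item[\textup{(i)}] If $Z$ meets $Y_i$, then $Z\subseteq Y_i$.
\item[\textup{(ii)}] If $Z$ meets $X$ and lies in no single $X_i$, then $\con(\chi(x_i))=X_i$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Recall that $\chi(\mathbf r)$ is a factor of $\mathbf u^{(2)}$ containing all of $Z$.

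(i) Otherwise $\chi(\mathbf r)$ meets one of the two 2-islands adjacent to $Y_i$.
On these, $f$ takes the value $f(X)<f(Y_i)=f(Z)$, contrary to ($\dagger$).

(ii) Here $f(Z)=f(X)$, so $Z$ meets no $Y_i$.
We first show that
\begin{equation}
\label{eq:convex}
\text{if $1<j<n$ and $X_j$ lies between two variables of $Z$ in $\mathbf u^{(2)}$, then $X_j\subseteq Z$.}
\end{equation}
Indeed, $\chi(\mathbf r)$ then contains $Y_{j-1}$ followed by $X_j$.
If some $c\in X_j$ were not in $Z$, then $c$ would follow $Y_{j-1}$ in $\chi(\mathbf r)_Z=\chi(y_1\cdots y_{n-1})$.
Since $f(c)<f(Y_{j-1})$, this contradicts ($\dagger$).

Put $J:=\{j\mid Z\cap X_j\ne\varnothing\}$.
By \eqref{eq:convex}, $J$ consists of consecutive integers.
Since $\chi(\mathbf h_\alpha)$ and $\mathbf x$ are factors of the linear word $\mathbf u^{(1)}$, the set $J$ also consists of consecutive terms of the sequence $1\rho,\dots,n\rho$.

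Suppose $J=\{j\}$.
Then $Z$ contains some $c\notin X$, so $\chi(\mathbf h_\alpha)$ contains the first or the last letter of $\mathbf x$.
Hence $j\in\{3,4\}$, and so $2<j<n-1$.
By (F1), $c$ precedes $Y_1$ or follows $Y_{n-1}$ in $\mathbf u^{(2)}$.
Now \eqref{eq:convex} puts $2$ or $n-1$ into $J$, a contradiction.

Thus $J$ contains both an even and an odd number.
It therefore contains the two middle terms $n$ and $1$ of $1\rho,\dots,n\rho$, whence $J=\{1,\dots,n\}$.
The $n$ words $\chi(x_1),\dots,\chi(x_n)$ occur in $\mathbf u^{(2)}$ in this order, each meets at most one 2-island, and together they meet the $n$ islands containing $X_1,\dots,X_n$.
So $\chi(x_i)$ lies in the 2-island containing $X_i$.
By \eqref{eq:convex}, $\con(\chi(x_i))=X_i$ for $1<i<n$.
In particular, the factors $\chi(\mathbf h_\alpha)$ and $\mathbf x$ of $\mathbf u^{(1)}$ both begin with $\mathbf x_4$ and end with $\mathbf x_3$.
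They are therefore equal, so $Z=X$, which settles the cases $i=1$ and $i=n$.
\end{proof}

\begin{corollary}
\label{cor:rigid}
If $\mathbf w_\sigma=\mathbf a\chi(\mathbf w_\alpha)\mathbf b\ne\mathbf a\chi(\mathbf w_\beta)\mathbf b$, then $\mathbf a=\mathbf b=1$ and $\chi$ fixes every variable of $\mathbf w_\alpha$.
In particular, $\sigma=\alpha$ and $\mathbf a\chi(\mathbf w_\beta)\mathbf b=\mathbf w_\beta$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:frame}(i), the sets $\{x_1\},\{y_1\},\dots,\{x_n\}$ form a frame of $\mathbf w_\sigma$, and they cover its multiple variables.
Since $\chi(\mathbf h_\alpha)\ne\chi(\mathbf h_\beta)$, we have $|Z|\ge2$, so Lemma~\ref{lem:overlap} gives $\chi(x_i)=x_i$ for all $i$.
The positions of the $x_i$ in $\mathbf w_\sigma$ now force $\mathbf a=\mathbf b=1$ and $\chi(y_i)=y_i$, and then $\chi(t_i)=t_i$.
\end{proof}

\begin{lemma}
\label{lem:invariance}
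If $\mathbf u$ is tame and $\mathbb U$ satisfies $\mathbf u\approx\mathbf v$, then $\mathbf v$ is tame, it has the same skeleton as $\mathbf u$, and every frame of $\mathbf u$ is a frame of $\mathbf v$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:deduction}, it is enough to treat a single step of a deduction.
Note that (F1) depends only on the skeleton.

Suppose that $\mathbb D$ satisfies $\mathbf u\approx\mathbf v$.
By Lemma~\ref{lem:D}(i), we need only check that $X_{1\rho},\dots,X_{n\rho}$ are consecutive 1-islands of $\mathbf u$.
Each $X_i$ lies in a 2-island, and hence in one $\sim_1$-class.
For $i<j$ the classes of $X_i$ and $X_j$ differ, because $Y_i$ lies between these sets in $\mathbf u^{(2)}$.
The end terms $X_{1\rho}=X_4$ and $X_{n\rho}=X_3$ are whole $\sim_1$-classes, because each is flanked in $\mathbf u^{(2)}$ by two of the sets $Y_i$.
The claim now follows from (F2).

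Suppose that $\mathbf u=\mathbf a\chi(\mathbf w_\alpha)\mathbf b$ and $\mathbf v=\mathbf a\chi(\mathbf w_\beta)\mathbf b$.
This step only rearranges the factor $\chi(\mathbf h_\alpha)$ of first occurrences, so it preserves tameness and the skeleton.
Let $Z$ be the content of that factor.
If $Z$ misses $X$ or lies in one $X_i$, then (F2) clearly persists.
Otherwise, by Lemma~\ref{lem:overlap}(ii), the factor $\chi(\mathbf h_\beta)$ gives (F2) for $\mathbf v$.
For (F3), let $\mathbf e$ be the shortest factor of $\mathbf u^{(1)}$ containing $Y_i$; its variables are $\sim_1$-equivalent.
By Lemma~\ref{lem:overlap}(i), $Z$ lies in $Y_i$ or misses $Y_i$, so $\chi(\mathbf h_\alpha)$ lies inside $\mathbf e$ or is disjoint from it.
Hence the variables of $\mathbf e$ still form a factor of $\mathbf v^{(1)}$, and (F3) persists.
\end{proof}

We can now finish the proof of Proposition~\ref{prop:interval}.
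Clearly $\mathbb U\subseteq\Phi(\pi)\subseteq\mathbb V$ for all $\pi$.

\subsection*{The mapping $\Phi$ is injective}

The words of $\mathscr W$ are isoterms for $\mathbb V$.
By Corollary~\ref{cor:rigid}, a direct application of an identity in $\Id(\pi)$ takes a word of $\mathscr W$ to a word in the same $\pi$-class.
So Proposition~\ref{prop:deduction} recovers $\pi$ from $\Phi(\pi)$:
\begin{equation}
\label{eq:recover}
\pi=\{(\mathbf w,\mathbf w')\in\mathscr W\times\mathscr W\mid\Phi(\pi)\text{ satisfies }\mathbf w\approx\mathbf w'\}.
\end{equation}

\subsection*{The mapping $\Phi$ is surjective}

Let $\mathbb K\in[\mathbb U,\mathbb V]$, and let $\pi$ consist of the pairs $(\mathbf w,\mathbf w')\in\mathscr W\times\mathscr W$ such that $\mathbb K$ satisfies $\mathbf w\approx\mathbf w'$.
Then
\[
\mathbb U\subseteq\mathbb K\subseteq\Phi(\pi)\subseteq\mathbb V\subseteq\mathbb D,
\]
and we must show that every identity $\mathbf u\approx\mathbf v$ of $\mathbb K$ holds in $\Phi(\pi)$.

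The word $xtx$ is the only tame word with its skeleton, so it is an isoterm for $\mathbb U$ by Lemma~\ref{lem:invariance}.
By Lemma~\ref{lem:xtx}, $\mathbf u$ and $\mathbf v$ have the same set $\mathscr B$ of wild variables.
The identity $\mathbf u_{\mathscr B}\approx\mathbf v_{\mathscr B}$ holds in $\mathbb K$, and by Lemma~\ref{lem:wild} it implies $\mathbf u\approx\mathbf v$ within $\mathbb D$.
So we may assume that $\mathbf u$ and $\mathbf v$ are tame.

Assign distinct positive integers $\nu(\mathbf w)$ to the words $\mathbf w\in\mathscr W$, and let $\nu$ be zero on all other words.
Define the \textit{weight} of a word $\mathbf c$ by
\[
\|\mathbf c\|:=\sum_{\lambda\colon\con(\mathbf c)\to\mathscr X^\ast}\nu(\lambda(\mathbf c)).
\]
The sum is finite, since in a non-zero term all values of $\lambda$ are factors of words in $\mathscr W$.
Replace each of $\mathbf u$ and $\mathbf v$ by a word of least weight among those equal to it in $\Phi(\pi)$.
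The new words are tame by Lemma~\ref{lem:invariance}, and the new identity still holds in $\mathbb K$, hence in $\mathbb U$.
We claim that it also holds in $M(\mathscr W)$.
It then holds in $\mathbb V$, and so in $\Phi(\pi)$, as required.

Suppose not.
Then, up to symmetry, $\mathbf p\psi(\mathbf u)\mathbf q\in\mathscr W$ and $\psi(\mathbf u)\ne\psi(\mathbf v)$ for some words $\mathbf p,\mathbf q$ and some substitution $\psi$.
Take a deduction $\mathbf u=\mathbf u_0,\dots,\mathbf u_m=\mathbf v$ for $\mathbb U=\mathbb D\{\Id(\mathscr W\times\mathscr W)\}$; all its words are tame.
Follow the word $\mathbf p\psi(\mathbf u_\ell)\mathbf q$ as $\ell$ grows.
By Corollaries~\ref{cor:isoterm} and~\ref{cor:rigid}, it stays in $\mathscr W$, and it can change only at a step
\[
\mathbf u_\ell=\mathbf a\chi(\mathbf w_\alpha)\mathbf b,\qquad\mathbf u_{\ell+1}=\mathbf a\chi(\mathbf w_\beta)\mathbf b\qquad(\mathbf w_\alpha,\mathbf w_\beta\in\mathscr W).
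\]
Fix a step at which it does change.
By Corollary~\ref{cor:rigid}, $\mathbf p=\mathbf q=1$, $\psi(\mathbf u_\ell)=\mathbf w_\alpha$, and $\psi\chi$ fixes every variable of $\mathbf w_\alpha$.
So $\chi$ erases no $x_i$ or $y_i$.
Also, $\chi(t_i)$ contains a variable that $\psi$ sends to $t_i$, and this variable is simple in $\mathbf u_\ell$ because $t_i$ is simple in $\mathbf w_\alpha$.
By Lemmas~\ref{lem:frame}(i) and~\ref{lem:invariance}, the contents of $\chi(x_1),\chi(y_1),\dots,\chi(x_n)$ form a frame of $\mathbf u_\ell$, and hence of both $\mathbf u$ and $\mathbf v$.

We now have $\psi(\mathbf u)=\mathbf w_\sigma$ and $\psi(\mathbf v)=\mathbf w_\tau$ for distinct words $\mathbf w_\sigma,\mathbf w_\tau\in\mathscr W$.
Since $\mathbb K$ satisfies $\mathbf u\approx\mathbf v$, the pair $(\mathbf w_\sigma,\mathbf w_\tau)$ lies in $\pi$.
The roles of $\mathbf u$ and $\mathbf v$ are symmetric again, so assume that $\nu(\mathbf w_\sigma)>\nu(\mathbf w_\tau)$.

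By Lemma~\ref{lem:frame}(ii), $\mathbb D$ satisfies $\mathbf u\approx\mathbf u'$ for a word $\mathbf u'=\mathbf a'\varphi(\mathbf w_\rho)\mathbf b'$ in which each $\varphi(x_i)$ is a rearrangement of $\chi(x_i)$.
Thus $\psi\varphi(x_i)=x_i$ for all $i$.
Corollary~\ref{cor:isoterm} gives $\|\mathbf u'\|=\|\mathbf u\|$ and $\psi(\mathbf u')=\mathbf w_\sigma$.
The latter word has the factor $\psi\varphi(\mathbf h_\rho)=\mathbf h_\rho$, so $\rho=\sigma$.
Put
\[
\mathbf u'':=\mathbf a'\varphi(\mathbf w_\tau)\mathbf b'.
\]
Then $\Phi(\pi)$ satisfies $\mathbf u\approx\mathbf u'\approx\mathbf u''$.

Compare the weights of $\mathbf u'$ and $\mathbf u''$ term by term.
If $\lambda(\mathbf u')\ne\lambda(\mathbf u'')$ and one of these words lies in $\mathscr W$, then $\lambda(\mathbf u')=\mathbf w_\sigma$ and $\lambda(\mathbf u'')=\mathbf w_\tau$ by Corollary~\ref{cor:rigid}.
So every term that changes decreases.
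The term given by $\psi$ does change, since $\psi(\mathbf u')=\mathbf w_\sigma$ while $\psi(\mathbf u'')$ has the factor $\mathbf h_\tau$.
Hence $\|\mathbf u''\|<\|\mathbf u\|$, contrary to the choice of $\mathbf u$.

\subsection*{The mapping $\Phi$ is an anti-isomorphism}

The bijection $\Phi$ reverses inclusions by its definition, and its inverse does so by \eqref{eq:recover}.
This proves Proposition~\ref{prop:interval}.\qed

\section{Some open problems}
\label{sec:problems}

\subsection{Other small generators}

Lemma~\ref{lem:test} gives a sufficient condition for finite universality that is easy to test on a multiplication table.
It may help with the following question from~\cite{Gusev-22}, to which we know no answer.

\begin{question}
How few elements can a finitely based monoid have if it generates a finitely universal variety?
\end{question}

\subsection{Minimal finitely universal varieties}

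Theorem~\ref{thm:D} moves the known examples further down the lattice of monoid varieties, but it does not show where the descent ends.
Minimal examples exist among semigroup varieties, whereas the survey~\cite[Section~4]{Gusev-Lee-Vernikov-22} reports none for monoids.

\begin{question}
Does $\mathbb D$ contain a minimal finitely universal variety?
\end{question}

\end{document}
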